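\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sign}{\mathrm{sign}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}

\begin{document}

\title[Sparse recovery from heavily saturated measurements]{Exact recovery of sparse vectors from heavily saturated measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $k$-sparse vector in $\R^n$ can be recovered by linear programming from about $k\log(en/k)$ Gaussian measurements. We consider the case where the vector lies in the unit ball and each measurement is clipped to $[-\lambda,\lambda]$, so that almost all measurements are saturated when $\lambda$ is small. For all $0<\lambda\leq1$ and $2\leq k\leq n$, we prove that the number of Gaussian measurements required to recover every such vector exactly is of order $\lambda^{-1}k\log(en/(k\lambda))$. This order is attained by a single linear program, and a second-order cone version of the program has the optimal sensitivity to noise. We also prove that the usual method, $\ell_1$-minimization over the vectors consistent with the data, requires the larger order $\lambda^{-3}k\log(\lambda^2n/k)$ when $n\geq 2k/\lambda^2$, and that this order is sharp.
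\end{abstract}

\maketitle

\section{Introduction}

Microphones, image sensors, and analog-to-digital converters respond linearly only on a bounded interval. Outside of it they report the nearest endpoint, and all that survives of the measurement is its sign. Undoing this loss is the task of audio declipping and of high dynamic range imaging; see \cite{SJAT26} for a recent account. In compressed sensing the loss is especially costly, as few measurements are taken to begin with. We determine how many Gaussian measurements are needed to recover sparse vectors exactly, however small the linear range of the sensor is compared to the signal.

Let $A$ be an $m\times n$ matrix with independent standard normal entries and rows $(a_i)_{i=1}^m$. For $0<\lambda\leq 1$, let $\Phi_\lambda:\R^m\to\R^m$ apply the function $t\mapsto\max\{-\lambda,\min\{t,\lambda\}\}$ to each coordinate. We write $\|\cdot\|$ for the Euclidean norm, $B^n$ and $S^{n-1}$ for its closed unit ball and sphere, and $\Sigma_k$ for the set of vectors with at most $k$ nonzero coordinates. We wish to recover $x\in\Sigma_k\cap B^n$ from $y=\Phi_\lambda(Ax)$. By scaling, $\lambda$ is the ratio of the range of the sensor to the largest allowed norm of the signal. For a fixed unit vector, the expected fraction of unsaturated measurements is of order $\lambda$.

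Laska, Boufounos, Davenport, and Baraniuk \cite{LBDB11} proposed either discarding the saturated measurements or keeping them as inequality constraints. Foucart and Needham \cite{FN17} analyzed the second approach, which is the linear program
\begin{equation}\label{E:L1}
\text{minimize }\|z\|_1\quad\text{subject to}\quad \Phi_\lambda(Az)=y.
\end{equation}
They proved that about $k\log(en/k)$ measurements give exact recovery when $\|x\|$ is at most a constant multiple of $\lambda$. For vectors of larger magnitude they obtained a bound on the relative error rather than exact recovery. Foucart and Li \cite{FL18} extended both results to noisy measurements. At the other extreme is one-bit compressed sensing \cite{JLBB13,PV13a}, where only the direction of $x$ can be estimated. This leaves the following problem.

\begin{prob}\label{Q:main}
How many Gaussian measurements are needed to recover every $x\in\Sigma_k\cap B^n$ exactly from $\Phi_\lambda(Ax)$ when $\lambda$ is small? Is this number attained by \eqref{E:L1}, or by any polynomial time method?
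\end{prob}

Without sparsity, Alharbi, Freeman, Ghoreishi, Johnson, and Randrianarivony \cite{AFGJR24} characterized injectivity of $\Phi_\lambda A$ on a ball in terms of the unsaturated rows. Sharp stability estimates for random measurements, including sparse versions, were studied by Abdalla, Freeman, Ramos, and Taylor \cite{AFRT26}. A general framework for sparse recovery from nonlinear observations is given in \cite{CM26}. To our knowledge, no efficient method was previously known to attain the optimal dependence on $\lambda$.

We solve Problem \ref{Q:main} up to absolute constants. For $J\subseteq\{1,\dots,m\}$, let $A_J$ and $y_J$ denote the restrictions to the rows in $J$. From the data we form
\begin{equation}\label{E:Uv}
U=\{i:|y_i|<\lambda\}\qquad\text{and}\qquad v=\frac1m\sum_{i=1}^m\sign(y_i)a_i .
\end{equation}
If $y=0$ we return $0$. Otherwise we solve the linear program
\begin{equation}\label{E:LP}
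\text{minimize }\|z\|_1\quad\text{subject to}\quad A_Uz=t\,y_U,\quad \langle v,z\rangle=1,\quad t\geq0,
\end{equation}
in the variables $(z,t)\in\R^n\times\R$, and we return $z/t$. Throughout, $c$ and $C$ denote positive absolute constants whose values may change from line to line.

\begin{thm}\label{T:main}
Let $2\leq k\leq n$ and $0<\lambda\leq1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $m\geq C\lambda^{-1}k\log(en/(k\lambda))$, then with probability at least $1-Ce^{-c\lambda m}$ the program \eqref{E:LP} recovers every $x\in\Sigma_k\cap B^n$ exactly.
\item If $m\leq c\lambda^{-1}k\log(en/(k\lambda))$, then with probability at least $0.99$ the map $\Phi_\lambda A$ is not one-to-one on $\Sigma_k\cap B^n$.
\item If $n\geq2k/\lambda^2$, then the number of measurements needed for \eqref{E:L1} to recover every $x\in\Sigma_k\cap B^n$ is of order $\lambda^{-3}k\log(\lambda^2n/k)$, in the sense of Theorem \ref{T:L1}.
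\end{enumerate}
\end{thm}

The gap between (a) and (c) has a simple cause. The unsaturated rows are nearly orthogonal to $x$, so they are less sensitive in the direction of $x$ than in other directions, by a factor of order $\lambda$. The program \eqref{E:L1} can therefore lower its objective by shrinking $x$ and repairing the unsaturated equations with a small correction. The program \eqref{E:LP} fixes the size of $z$ and moves the unknown scale into the variable $t$, which is not penalized. Normalizing by the vector $v$ is an idea of Plan and Vershynin \cite{PV13a}. Jacques and Feuillen \cite{JF21} combined such a normalization with homogeneous linear equations to obtain exact recovery of directions from complex phases.

In Section \ref{S:rows} we prove a lower bound for the unsaturated rows which holds uniformly over the signal. In Section \ref{S:program} we deduce Theorem \ref{T:main}(a) from a more general statement, which allows noise and also applies to low rank matrices. Section \ref{S:min} contains the proof of (b), and Section \ref{S:L1} contains the proof of (c).

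\section{The unsaturated rows of a Gaussian matrix}\label{S:rows}

For a bounded nonempty set $K\subseteq\R^n$, let $w(K)=\E\sup_{h\in K}|\langle g,h\rangle|$, where $g$ is a standard Gaussian vector, and let $\widehat K=\{sh:s\geq0,\ h\in K\}$. By Jensen's inequality, $w(PK)\leq w(K)$ for every orthogonal projection $P$. We use the following deviation inequality \cite{LMPV17}. There is an absolute constant $C_0\geq1$ such that if $G$ is an $N\times n$ standard Gaussian matrix, $K\subseteq B^n$, and $s\geq0$, then with probability at least $1-2e^{-s^2}$,
\begin{equation}\label{E:dev}
\sup_{h\in K}\big|\|Gh\|-\sqrt N\|h\|\big|\leq C_0(w(K)+s).
\end{equation}

We start with a single direction. Put $\beta=10^{-4}$.

\begin{lem}\label{L:fixed}
There is an absolute constant $\theta>0$ with the following property. Let $K\subseteq S^{n-1}$ be nonempty, let $u_0\in S^{n-1}$, and suppose that $\lambda m\geq Cw(K)^2$. Set
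$$\xi=Au_0,\qquad I=\{i:\lambda/4\leq|\xi_i|\leq\lambda/2\},\qquad v_0=\frac1m\sum_{i=1}^m\sign(\xi_i)a_i.$$
With probability at least $1-Ce^{-c\lambda m}$ the following all hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\lambda m/10\leq|I|\leq\lambda m/4$, and at most $\beta m$ indices satisfy $|\xi_i|\leq\beta$.
\item $|\langle v_0,h\rangle-0.8\langle u_0,h\rangle|\leq0.04\|h\|$ for all $h\in\widehat K$.
\item $\|A_Ih\|\leq2\sqrt{|I|}\,\|h\|$ for all $h\in\widehat K$.
\item If $J\subseteq I$ satisfies $|I\setminus J|\leq\theta|I|$, and $h\in\widehat K$ satisfies $|\langle h,u_0\rangle|\leq\|h\|/2$, then
$$\|A_J(h+\tau u_0)\|\geq\frac{\sqrt{\lambda m}}{100}\big(\|h\|+\lambda|\tau|\big)\qquad\text{for all }\tau\in\R.$$
\end{enumerate}
\end{lem}

\begin{proof}
Let $P$ be the orthogonal projection onto $u_0^\perp$. We may write $A=\xi u_0^T+GP$, where $G$ is a standard Gaussian matrix independent of $\xi$.

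Each index lies in $I$ with probability between $0.17\lambda$ and $0.2\lambda$, and satisfies $|\xi_i|\leq\beta$ with probability at most $0.8\beta$. Thus (a) follows from Chernoff's inequality.

Next, $v_0=\mu u_0+m^{-1/2}Pg$, where $\mu=m^{-1}\sum_i|\xi_i|$ and $g$ is a standard Gaussian vector. We have $\E\mu=\sqrt{2/\pi}$, and we may assume that $w(K)\leq0.01\sqrt m$. By Gaussian concentration, with probability at least $1-Ce^{-cm}$ we have
$$|\mu-0.8|\leq0.02\qquad\text{and}\qquad\sup_{h\in K}|\langle g,Ph\rangle|\leq0.02\sqrt m.$$
This gives (b).

We now condition on a vector $\xi$ which satisfies (a). Put $N=|I|$ and $s=\sqrt N/(20C_0)$. As $w(K)\geq\sqrt{2/\pi}$, a large enough constant in the hypothesis ensures that $N\geq4$ and $w(K)\leq s$. The right side of \eqref{E:dev} for the set $PK$ is then at most $\sqrt N/10$. Applying \eqref{E:dev} to $G_I$ gives, for all $h\in K$,
$$\|A_Ih\|\leq\|\xi_I\|+\|G_IPh\|\leq\tfrac12\sqrt N+\tfrac{11}{10}\sqrt N.$$
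This proves (c).

Choose an absolute constant $0<\theta\leq1/4$ so small that $I$ has at most $e^{s^2/2}$ subsets of size at most $\theta N$. For $J$ as in (d), let $Q_J$ be the orthogonal projection of $\R^J$ onto $\xi_J^\perp$. Then
$$Q_JA_J(h+\tau u_0)=Q_JG_JPh.$$
In an orthonormal basis of $\xi_J^\perp$, the matrix $Q_JG_J$ is standard Gaussian with $|J|-1\geq N/2$ rows. With probability at least $1-2e^{-s^2/2}$, the inequality \eqref{E:dev} holds for all of these matrices at once. Let $h$ and $\tau$ be as in (d), and put $R=\|A_J(h+\tau u_0)\|$. Since $\|Ph\|\geq\frac{\sqrt3}{2}\|h\|$, we have
$$R\geq\sqrt{N/2}\,\|Ph\|-\tfrac1{10}\sqrt N\|h\|\geq\tfrac12\sqrt N\|h\|.$$
Together with (c), this gives
$$\tfrac14\lambda|\tau|\sqrt{N/2}\leq\|\tau\xi_J\|\leq R+\|A_Ih\|\leq5R.$$
Hence $\sqrt N(\|h\|+\lambda|\tau|)\leq31R$, and (d) follows from $N\geq\lambda m/10$.
\end{proof}

We now let the direction vary, and we allow an error to be added before saturation. By a {\em cone} we mean a set $\Sigma\subseteq\R^n$ which contains a nonzero vector and is closed under multiplication by nonnegative scalars. It need not be convex. Let $\mathcal N(\Sigma,\delta)$ be the least size of a $\delta$-net of $\Sigma\cap S^{n-1}$ contained in that set. We fix an absolute constant $\gamma>0$ such that
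\begin{equation}\label{E:gamma}
\gamma\leq1/800,\qquad 9\gamma^2\leq\beta^3,\qquad 360\gamma^2\leq\theta.
\end{equation}
We consider data of the form
\begin{equation}\label{E:data}
y=\Phi_\lambda(Ax+e),\qquad 0\neq x\in\Sigma\cap B^n,\qquad \|e\|\leq\eta\sqrt m,\qquad 0\leq\eta\leq\gamma\lambda^{3/2}\|x\|.
\end{equation}
Both $x$ and $e$ may depend on $A$.

\begin{prop}\label{P:uniform}
Let $\Sigma$ be a cone, let $K\subseteq S^{n-1}$ satisfy $\Sigma-\Sigma\subseteq\widehat K$, and suppose that
\begin{equation}\label{E:m}
\lambda m\geq C\big(w(K)^2+\log\mathcal N(\Sigma,\gamma\lambda^{3/2})\big).
\end{equation}
With probability at least $1-Ce^{-c\lambda m}$, the following holds for all data of the form \eqref{E:data}. If $u=x/\|x\|$ and $U,v$ are given by \eqref{E:Uv}, then there is a set $J\subseteq U$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\langle v,u\rangle\geq1/2$, and $|\langle v,h\rangle|\leq\|h\|$ for all $h\in\widehat K$;
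\item $\|A_Jh\|\leq\sqrt{\lambda m}\,\|h\|$ for all $h\in\widehat K$;
\item for all $\tau\in\R$ and all $h\in\widehat K$ with $\langle v,h\rangle=0$,
$$\|A_J(h+\tau u)\|\geq\frac{\sqrt{\lambda m}}{200}\big(\|h\|+\lambda|\tau|\big).$$
\end{enumerate}
\end{prop}

\begin{proof}
Take a $\gamma\lambda^{3/2}$-net of $\Sigma\cap S^{n-1}$ of least size. By \eqref{E:m} and a union bound, we may assume that the conclusions of Lemma \ref{L:fixed} hold at every point of the net. By \eqref{E:dev}, we may also assume that
\begin{equation}\label{E:upper}
\|Ah\|\leq2\sqrt m\,\|h\|\qquad\text{for all }h\in\widehat K.
\end{equation}
The rest of the argument is deterministic.

Let $u_0$ be a point of the net nearest to $u$, and let $\xi,I,v_0$ be as in Lemma \ref{L:fixed}. We write
$$Ax+e=\|x\|(\xi+b),\qquad\text{where } b=A(u-u_0)+e/\|x\|.$$
As $u-u_0\in\widehat K$, the bounds \eqref{E:data} and \eqref{E:upper} give $\|b\|\leq3\gamma\lambda^{3/2}\sqrt m$.

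If $\sign(y_i)\neq\sign(\xi_i)$, then $|\xi_i|\leq\beta$ or $|b_i|\geq\beta$. The number of such indices is at most $\beta m+9\gamma^2\beta^{-2}m\leq2\beta m$. By the Cauchy--Schwarz inequality and \eqref{E:upper},
$$|\langle v-v_0,h\rangle|\leq\frac2m\sqrt{2\beta m}\,\|Ah\|\leq0.06\|h\|\qquad\text{for all }h\in\widehat K.$$
Lemma \ref{L:fixed}(b) now gives
\begin{equation}\label{E:v}
|\langle v,h\rangle-0.8\langle u_0,h\rangle|\leq0.1\|h\|\qquad\text{for all }h\in\widehat K.
\end{equation}
Since $u\in\widehat K$ and $\langle u_0,u\rangle\geq1-\gamma$, this proves (a).

Let $J=\{i\in I:|b_i|<\lambda/2\}$. For $i\in J$ we have $|\xi_i+b_i|<\lambda$. As $\|x\|\leq1$, it follows that $J\subseteq U$. Moreover,
$$|I\setminus J|\leq4\lambda^{-2}\|b\|^2\leq36\gamma^2\lambda m\leq\theta|I|.$$
Part (b) follows from Lemma \ref{L:fixed}(a) and (c). If $h\in\widehat K$ and $\langle v,h\rangle=0$, then $|\langle u_0,h\rangle|\leq\|h\|/8$ by \eqref{E:v}. Thus Lemma \ref{L:fixed}(d) applies, and
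\begin{align*}
\|A_J(h+\tau u)\|&\geq\|A_J(h+\tau u_0)\|-|\tau|\,\|A(u-u_0)\|\\
&\geq\frac{\sqrt{\lambda m}}{100}\big(\|h\|+\lambda|\tau|\big)-2\gamma\sqrt{\lambda m}\,\lambda|\tau|.
\end{align*}
This proves (c) by \eqref{E:gamma}.
\end{proof}

\section{Recovery by convex programming}\label{S:program}

Let $\Sigma$ be a cone and let $\|\cdot\|_\sharp$ be a norm on $\R^n$. We call $K\subseteq S^{n-1}$ {\em admissible} if $\widehat K$ contains $\Sigma-\Sigma$, as well as every $h$ such that $\|x+h\|_\sharp\leq\|x\|_\sharp$ for some $x\in\Sigma$. Given $y$ and a noise level $\eta\geq0$, we consider the convex program
\begin{equation}\label{E:CP}
\text{minimize }\|z\|_\sharp\quad\text{subject to}\quad\|A_Uz-t\,y_U\|\leq t\eta\sqrt m,\quad\langle v,z\rangle=1,\quad t\geq0.
\end{equation}
For the $\ell_1$-norm this is a second-order cone program, and it reduces to \eqref{E:LP} when $\eta=0$.

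\begin{thm}\label{T:general}
Suppose that $K$ is admissible and that \eqref{E:m} holds. With probability at least $1-Ce^{-c\lambda m}$, the following is true for all data of the form \eqref{E:data}. The program \eqref{E:CP} has a minimizer, and every minimizer $(z,t)$ satisfies $t>0$ and
$$\|z/t-x\|\leq400\,\lambda^{-3/2}\eta.$$
\end{thm}

\begin{proof}
We work on the event of Proposition \ref{P:uniform}. Put $t_0=1/\langle v,x\rangle>0$ and $z_0=t_0x\in\Sigma$. As $y_U=A_Ux+e_U$, the pair $(z_0,t_0)$ is feasible.

Let $(z,t)$ be any feasible pair with $\|z\|_\sharp\leq\|z_0\|_\sharp$. Then $h=z-z_0$ belongs to $\widehat K$ and satisfies $\langle v,h\rangle=0$. With $\tau=(t_0-t)\|x\|$, we have $z-tx=h+\tau u$. Therefore,
$$\frac{\sqrt{\lambda m}}{200}\big(\|h\|+\lambda|\tau|\big)\leq\|A_U(z-tx)\|\leq\|A_Uz-t\,y_U\|+t\|e_U\|\leq2t\eta\sqrt m.$$
Since $\lambda\leq1$, it follows that
\begin{equation}\label{E:err}
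\|z-tx\|\leq\|h\|+|\tau|\leq400\,t\lambda^{-3/2}\eta.
\end{equation}
In particular, $|t_0-t|\leq400\gamma t\leq t/2$, so that $2t_0/3\leq t\leq2t_0$. The feasible pairs with $\|z\|_\sharp\leq\|z_0\|_\sharp$ thus form a nonempty compact set, and a minimizer exists. Dividing \eqref{E:err} by $t$ completes the proof.
\end{proof}

For $s\geq1$, let $K_s=\{h\in S^{n-1}:\|h\|_1\leq\sqrt s\}$. We have
\begin{equation}\label{E:width}
w(K_s)^2\leq Cs\log(2+n/s).
\end{equation}
For $s\leq n$ this follows from \cite[Lemma 2.3]{PV13b}, and for $s>n$ it follows from $w(K_s)^2\leq n$.

\begin{cor}\label{C:sparse}
The conclusion of Theorem \ref{T:general} holds for $\Sigma=\Sigma_k$ and the $\ell_1$-norm whenever $m\geq C\lambda^{-1}k\log(en/(k\lambda))$.
\end{cor}

\begin{proof}
Suppose that $x$ is supported on a set $S$ of size $k$ and that $\|x+h\|_1\leq\|x\|_1$. Then $\|h_{S^c}\|_1\leq\|h_S\|_1$, and hence
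\begin{equation}\label{E:cone}
\|h\|_1\leq2\sqrt k\,\|h\|.
\end{equation}
Every $2k$-sparse vector also satisfies \eqref{E:cone}, so $K_{4k}$ is admissible. The volumetric bound gives $\mathcal N(\Sigma_k,\delta)\leq(en/k)^k(3/\delta)^k$ for $0<\delta\leq1$. Together with \eqref{E:width}, this verifies \eqref{E:m}.
\end{proof}

Taking $\eta=0$ proves Theorem \ref{T:main}(a). Note that Proposition \ref{P:uniform}(a) ensures that $y\neq0$ when $x\neq0$.

\begin{cor}
The conclusion of Theorem \ref{T:general} holds for the cone of $n_1\times n_2$ matrices of rank at most $r$, with the nuclear norm as $\|\cdot\|_\sharp$, whenever $m\geq C\lambda^{-1}\log(e/\lambda)\,r(n_1+n_2)$.
\end{cor}

\begin{proof}
Here $\|\cdot\|$ is the Frobenius norm. If $X$ has rank at most $r$ and $\|X+H\|_\sharp\leq\|X\|_\sharp$, then $\|H\|_\sharp\leq2\sqrt{2r}\,\|H\|$; see \cite[Section 3]{RFP10}. Thus the set $K$ of matrices $H$ with $\|H\|=1$ and $\|H\|_\sharp\leq2\sqrt{2r}$ is admissible. The expected operator norm of a standard Gaussian matrix is at most $\sqrt{n_1}+\sqrt{n_2}$, so $w(K)^2\leq16r(n_1+n_2)$. Finally, $\mathcal N(\Sigma,\delta)\leq(9/\delta)^{(n_1+n_2+1)r}$ by \cite[Lemma 3.1]{CP11}.
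\end{proof}

No decoder can improve the factor $\lambda^{-3/2}$ in Theorem \ref{T:general}. This is a property of the clipping map itself (compare \cite{AFRT26}), and we include the short argument for completeness.

\begin{prop}
Let $x$ be a fixed unit vector. With probability at least $1-e^{-c\lambda m}$, for every $0<s\leq1/2$ there is a vector $e$ with $\|e\|\leq3s\lambda^{3/2}\sqrt m$ and $\Phi_\lambda(Ax+e)=\Phi_\lambda((1-s)Ax)$. Hence, at noise level $\eta=3s\lambda^{3/2}$, every decoder has worst case error at least $\lambda^{-3/2}\eta/6$ on one of $x$ and $(1-s)x$.
\end{prop}

\begin{proof}
By Chernoff's inequality, we may assume that at most $2\lambda m$ indices satisfy $|\langle a_i,x\rangle|\leq2\lambda$. Put $e_i=-s\langle a_i,x\rangle$ for these indices and $e_i=0$ for the others. Each of the other rows is saturated, with the same sign, by both $x$ and $(1-s)x$. Finally, $\|e\|\leq2s\lambda\sqrt{2\lambda m}$.
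\end{proof}

\section{The minimal number of measurements}\label{S:min}

If a unit vector $u$ satisfies $|\langle a_i,u\rangle|>\lambda$ for all $i$, then $u$ and $\rho u$ give the same data for every $\rho<1$ close enough to $1$. Thus the next theorem implies Theorem \ref{T:main}(b).

\begin{thm}\label{T:lower}
Let $2\leq k\leq n$ and $m\leq c\lambda^{-1}k\log(en/(k\lambda))$. With probability at least $0.99$ there exists $u\in\Sigma_k\cap S^{n-1}$ such that $|\langle a_i,u\rangle|>\lambda$ for all $1\leq i\leq m$.
\end{thm}

\begin{proof}
We use the second moment method. Let $g,g'$ be jointly Gaussian standard normal variables with correlation $r$, and put $\delta=\sqrt{1-r^2}$. Let $p=\PP(|g|\leq\lambda)$, so that $p\leq\lambda$ and $(1-p)^{-2}\leq10$. Let $R(r)$ be the covariance of the indicators of $\{|g|\leq\lambda\}$ and $\{|g'|\leq\lambda\}$.

The indicator of $[-\lambda,\lambda]$ is even. Its Hermite expansion therefore gives $R(r)=\sum_{j\geq1}c_jr^{2j}$, where $c_j\geq0$ and $\sum_jc_j=p(1-p)$. In particular, $R(r)\leq\lambda r^2$, and $R(r)\leq4r^2R(1/2)$ for $|r|\leq1/2$. The joint density of $(g,g')$ is at most $1/(2\pi\delta)$, so we also have $R(r)\leq2\lambda^2/(\pi\delta)$. We use this last bound at $r$ when $|r|\geq1/2$, and at $1/2$ otherwise. Altogether,
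\begin{equation}\label{E:cov}
R(r)\leq4\lambda r^2\min\{1,\lambda/\delta\}.
\end{equation}

Let $\nu$ be a probability measure on $\Sigma_k\cap S^{n-1}$, and let
$$Z=\nu\{u:|\langle a_i,u\rangle|>\lambda\text{ for all }i\}.$$
Then $\E Z=(1-p)^m$. If $u,u'$ are independent with law $\nu$ and $r=\langle u,u'\rangle$, then
\begin{equation}\label{E:second}
\frac1{\PP(Z>0)}\leq\frac{\E Z^2}{(\E Z)^2}=\E\Big(1+\frac{R(r)}{(1-p)^2}\Big)^m\leq\E e^{10mR(r)}.
\end{equation}
We will choose $\nu$ and a function $F\geq0$ such that, for an absolute constant $C_1$,
\begin{equation}\label{E:F}
\E e^{F(r)}\leq C_1\qquad\text{and}\qquad \lambda^{-1}k\log\Big(\frac{en}{k\lambda}\Big)R(r)\leq C_1F(r).
\end{equation}
Given \eqref{E:F}, we have $10mR(r)\leq10cC_1F(r)$. If $c$ is small enough, Jensen's inequality bounds the right side of \eqref{E:second} by $C_1^{10cC_1}\leq1/0.99$, which proves the theorem.

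We first consider the case $n/k\geq1/\lambda$. Let $q=\lfloor n/k\rfloor$, so that $\log(en/(k\lambda))\leq C\log(1+q)$. Fix $k$ disjoint blocks of $q$ coordinates. Let $u$ have one entry $\pm k^{-1/2}$ in each block, with all positions and signs independent and uniform. Then $kr$ is a sum of $k$ independent symmetric variables $\zeta_j\in\{-1,0,1\}$ with $\PP(\zeta_j\neq0)=1/q$. We have $\E\exp(\zeta_j^2\log(1+q))=2$. The standard bound for sums of independent centered subgaussian variables \cite[Proposition 2.6.1]{V18} gives an absolute constant $c_1>0$ such that
$$\E\exp\big(c_1k\log(1+q)r^2\big)\leq2.$$
By \eqref{E:cov}, the function $F(r)=c_1k\log(1+q)r^2$ satisfies \eqref{E:F}.

We now consider the case $n/k<1/\lambda$, in which $\log(en/(k\lambda))\leq2\log(e/\lambda)$. Let $\nu$ be the uniform measure on the unit sphere of the first $k$ coordinates, and let $F(r)=\frac{k-1}2\log(1/\delta)$. The angle between $u$ and $u'$ has density proportional to $\sin^{k-2}$. The integral $\int_0^\pi\sin^a\alpha\,d\alpha$ is comparable to $(a+1)^{-1/2}$, uniformly for $a\geq-1/2$. Hence,
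$$\E e^{F(r)}=\frac{\int_0^\pi\sin^{(k-3)/2}\alpha\,d\alpha}{\int_0^\pi\sin^{k-2}\alpha\,d\alpha}\leq C.$$
As $t\log(e/t)$ is increasing on $(0,1]$, we have $\log(e/\lambda)\min\{1,\lambda/\delta\}\leq\log(e/\delta)$. Since $r^2\leq\min\{1,2\log(1/\delta)\}$, the bound \eqref{E:cov} gives
$$\lambda^{-1}\log(e/\lambda)R(r)\leq4r^2\log(e/\delta)\leq12\log(1/\delta).$$
As $k\leq2(k-1)$, this proves \eqref{E:F}.
\end{proof}

Our estimates do not identify the absolute constants, which suggests the following question.

\begin{prob}
As $n/k\to\infty$ and $\lambda\to0$, can a polynomial time method recover all of $\Sigma_k\cap B^n$ from $1+o(1)$ times the number of Gaussian measurements needed for injectivity?
\end{prob}

\section{Consistent $\ell_1$-minimization}\label{S:L1}

We return to the program \eqref{E:L1}. The lower bound below rests on two facts. The first is that a small perturbation of $x$ which preserves the unsaturated measurements preserves all of the data, provided that no measurement equals $\pm\lambda$ before clipping. This is the observation behind the necessity part of \cite[Theorem 2.1]{AFGJR24}. The second is the $\ell_1$-quotient property of Gaussian matrices; see \cite{W10} and \cite[Chapter 11]{FR13}. If $G$ is an $N\times n'$ standard Gaussian matrix and $n'\geq2N$, then with probability at least $1-e^{-cN}$, every $b\in\R^N$ can be written as
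\begin{equation}\label{E:quot}
b=Gz\qquad\text{with}\qquad\|z\|_1\leq\frac{C_2\|b\|}{\sqrt{\log(en'/N)}},
\end{equation}
where $C_2$ is an absolute constant.

\begin{thm}\label{T:L1}
Let $n\geq2k/\lambda^2$ and put $M=\lambda^{-2}k\log(\lambda^2n/k)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $m\geq CM/\lambda$, then with probability at least $1-Ce^{-c\lambda m}$, every $x\in\Sigma_k\cap B^n$ is the unique minimizer of \eqref{E:L1} for the data $y=\Phi_\lambda(Ax)$.
\item Let $x$ be a fixed vector with exactly $k$ nonzero entries, each equal to $\pm k^{-1/2}$. If $m\leq cM/\lambda$, then with probability at least $1-Ce^{-cM}$, the vector $x$ is not a minimizer of \eqref{E:L1}.
\end{enumerate}
\end{thm}

\begin{proof}
We first prove (a). Put $\kappa=\lambda/2000$ and $K=K_{25k/\kappa^2}$, so that $K_{4k}\subseteq K$. By \eqref{E:width} we have $w(K)^2\leq CM$. We also have
$$k\log\Big(\frac{en}{k\lambda}\Big)=k\log\Big(\frac{e\lambda^2n}{k}\Big)+3k\log\frac1\lambda\leq CM.$$
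Thus Proposition \ref{P:uniform} applies to $\Sigma_k$ and $K$, and we work on its event with $\eta=0$.

The case $x=0$ is clear. Suppose that $x\neq0$, and that some $z\neq x$ is feasible for \eqref{E:L1} with $\|z\|_1\leq\|x\|_1$. Let $f=(z-x)/\|z-x\|$. Then $A_Jf=0$ because $J\subseteq U$, and $\|f\|_1\leq2\sqrt k$ by \eqref{E:cone}. We write
$$f=h+\tau u,\qquad\text{where }\tau=\langle v,f\rangle/\langle v,u\rangle.$$
Then $\langle v,h\rangle=0$. Proposition \ref{P:uniform}(a) gives $|\tau|\leq2$, and so $\|h\|_1\leq4\sqrt k$.

If $\|h\|\geq\kappa$, then $h\in\widehat K$, and Proposition \ref{P:uniform}(c) contradicts $A_Jf=0$. Suppose instead that $\|h\|<\kappa$, in which case $|\tau|\geq1/2$. The two vectors $h\pm2\kappa u$ have Euclidean norm between $\kappa$ and $3\kappa$, and $\ell_1$-norm at most $5\sqrt k$. They therefore belong to $\widehat K$. As $h$ is their average, Proposition \ref{P:uniform}(b) gives $\|A_Jh\|\leq3\kappa\sqrt{\lambda m}$. Applying Proposition \ref{P:uniform}(c) to the vector $\tau u$, we obtain
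$$\|A_Jf\|\geq\|A_J(\tau u)\|-\|A_Jh\|\geq\Big(\frac{\lambda}{400}-3\kappa\Big)\sqrt{\lambda m}>0.$$
This is again a contradiction, and (a) is proved.

We now prove (b). Put $s=k/\lambda^2$, so that $M=s\log(n/s)\leq n/e$. Fix $0<c_2\leq1/4$ with $2C_2\sqrt{c_2}<1$. We may assume that $c_2M\geq1$, as otherwise the probability bound is trivial for large enough $C$. Let $N=\lceil c_2M\rceil\leq2c_2M$. Then $n-k\geq n/2\geq2N$, and
\begin{equation}\label{E:ratio}
\frac{n-k}{N}\geq\frac{n/s}{\log(n/s)}\geq\sqrt{n/s}.
\end{equation}
If $c\leq c_2/2$, then $\E|U|\leq\lambda m\leq N/2$. By Chernoff's inequality, $|U|\leq N$ except with probability exponentially small in $N$.

Let $S$ be the support of $x$. The data $y$ and the set $U$ depend only on the columns of $A$ indexed by $S$. Conditionally on these columns, the submatrix with rows in $U$ and columns in $S^c$ is standard Gaussian. We add independent Gaussian rows until it has $N$ rows, and we extend $y_U$ by zeros. As $\|y_U\|\leq\lambda\sqrt N$, it follows from \eqref{E:quot} and \eqref{E:ratio} that, with the stated probability, there is a vector $z$ supported on $S^c$ such that $A_Uz=y_U$ and
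$$\|z\|_1\leq\frac{C_2\lambda\sqrt{2c_2M}}{\sqrt{\frac12\log(n/s)}}=2C_2\sqrt{c_2k}<\sqrt k=\|x\|_1.$$
Almost surely, $|\langle a_i,x\rangle|>\lambda$ for all $i\notin U$. Hence, for small enough $\varepsilon>0$, the vector $(1-\varepsilon)x+\varepsilon z$ has the same saturated measurements as $x$. Its $\ell_1$-norm is strictly smaller than that of $x$, which proves (b).
\end{proof}

The proof of Lemma \ref{L:fixed} uses that the components of a Gaussian row along $u_0$ and orthogonal to $u_0$ are independent. We do not know how far this can be relaxed.

\begin{prob}
Does Theorem \ref{T:main}(a) remain true when the entries of $A$ are independent, symmetric, and subgaussian, with a common density which is bounded above and is bounded below near the origin?
\end{prob}

\end{document}
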